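# Isogenous K3 surfaces from one explicit vector bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Huybrechts' theorem that every rational Hodge isometry between complex projective K3 surfaces lifts to an isomorphism of Chow motives. On the square of a special K3 surface, the bundle with fibres $\operatorname{Ext}^1(I_x,L\otimes I_y)$ induces the reflection in $c_1(L)$. The dimension count $40-20=20$ shows that its projectivization deforms along the Hodge locus. Riemann–Roch and specialization finish the proof. We also recover Huybrechts' moduli interpretation of isogenies.

## 1. Introduction

We work over $\mathbb C$, and Chow groups have rational coefficients. Let $S,S'$ be projective K3 surfaces. We say that a Hodge isometry $\varphi:H^2(S,\mathbb Q)\to H^2(S',\mathbb Q)$ *lifts* if it is induced by a class $\Gamma\in \mathrm{CH}^2(S\times S')$ with
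$${}^t\Gamma\circ\Gamma=\Delta_S,\qquad \Gamma\circ{}^t\Gamma=\Delta_{S'}.\tag{1}$$

**Theorem A** ([H, Theorem 0.2]). *Every such $\varphi$ lifts. In particular, it is induced by an isomorphism of Chow motives $\mathfrak h(S)\simeq\mathfrak h(S')$.*

**Theorem B** ([H, Theorem 0.1]). *Every such $\varphi$ is a composition of Hodge isometries $H^2(S_{i-1},\mathbb Q)\to H^2(S_i,\mathbb Q)$ between projective K3 surfaces, where $S_i$ is a coarse moduli space of complexes of twisted sheaves on $S_{i-1}$. Each is induced, up to sign, by a twisted universal family, which gives an equivalence of twisted derived categories.*

### Previous work

Algebraicity of $\varphi$ was proved by Mukai [Mu] for Picard number at least 11, by Nikulin [Ni] for Picard number at least 5, and by Buskin [Bu] in general. Buskin transports universal bundles of Mukai's moduli spaces along twistor paths, using Verbitsky's hyperholomorphic bundles. Markman [Ma] extends this method to $K3^{[n]}$-type.

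Huybrechts deduces Theorem B from the twisted derived Torelli theorem [HS]. That theorem rests on Yoshioka's results on the non-emptiness and periods of moduli spaces of twisted sheaves [Yo]. He then obtains Theorem A using transcendental motives and Manin's identity principle. Fu and Vial [FV] replace Manin's principle by a weight argument, and obtain (1) and multiplicativity. This is the simplest earlier route to Theorem A that I know.

The preprint [OA] announces the Hodge conjecture for all products of K3 surfaces. That statement is cohomological, whereas (1) is an identity modulo rational equivalence.

### What is new

The theorems are known. The contribution is a proof of Theorem A that replaces each of the substantial ingredients.

| Step | Earlier proofs | Here |
|---|---|---|
| Finding a kernel | Existence and structure of moduli of stable sheaves | A formula (§4) |
| Reaching all pairs | Twisted derived Torelli, or twistor paths | A dimension count and specialization (§§5–6) |
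| Passing to motives | Transcendental motives, with Manin's principle or weights | One component of Riemann–Roch (§3) |

This proof uses neither stability nor moduli spaces of sheaves. Theorem B concerns moduli spaces, so §7 uses their general construction, but it assumes nothing about their non-emptiness or periods.

The reduction to reflections, the normalization $c_1=0$, and the idea of deforming a projective bundle on a product come from Buskin and Markman. Applying Riemann–Roch to kernels goes back to Mukai and Orlov. In rank two, our bundle is closely related to the diagonal bundles of [PSP]. That kernels deform along Hodge loci also follows from semiregularity theory (see [Ri] and [Fo, §2]), which our dimension count avoids.

### Standard inputs

Let $\Lambda$ be the K3 lattice and $D\subset\mathbb P(\Lambda_{\mathbb C})$ the 20-dimensional period domain. Besides textbook tools such as Grothendieck–Riemann–Roch, Grauert's theorem and GAGA, Theorem A uses the following.

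**(T) Torelli** [HK3, Chs. 6–8]. Every $\omega\in D$ is the period of a marked K3 surface, whose Kuranishi space is the germ $(D,\omega)$. The surface is projective if and only if $\omega\perp h$ for some $h\in\Lambda_{\mathbb Q}$ with $h^2>0$. If no $(-2)$-class is orthogonal to both $\omega$ and $h$, there is a unique such marked surface with $h$ ample. Every integral Hodge isometry between projective K3 surfaces is a composition of $\pm\mathrm{id}$, reflections in smooth rational curves, and an isomorphism.

**(K) Deformations** [Ku; KM, 11.4]. For a compact complex manifold $P$, the Kuranishi space $\operatorname{Def}(P)$ has tangent space $H^1(T_P)$ and dimension at least $h^1(T_P)-h^2(T_P)$. A map $f:P\to X$ of compact complex manifolds with $Rf_*\mathcal O_P=\mathcal O_X$ extends to the Kuranishi families, over a map $\operatorname{Def}(P)\to\operatorname{Def}(X)$.

**(R) Mukai's reflection** [HFM, §8.1]. On a projective K3 surface, the Fourier–Mukai functor $\Theta$ with kernel $I_\Delta$ is an autoequivalence. It is a shift of the spherical twist in $\mathcal O$.

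**(V) Cycles in families** [Vo, §3.1]. Given a cycle on a smooth projective family over a smooth variety, the fibres on which it is rationally trivial form a countable union of Zariski closed subsets of the base.

## 2. Reduction to one reflection

Isometries that lift are closed under composition. The isometry $-\mathrm{id}$ lifts to $-\Delta$, and the reflection in a smooth rational curve $C$ lifts to $\Delta+C\times C$. By (T), all integral Hodge isometries lift.

For a primitive $b\in\Lambda$ with $b^2=-2n$, the reflection in $b$ is
$$s_b(x)=x+\frac{(x.b)}n\,b .$$
The group $O(\Lambda_{\mathbb Q})$ is generated by $O(\Lambda)$ and the $s_b$ with $n\ge2$. Indeed, it is generated by reflections (Cartan–Dieudonné), and those with $n=1$ are integral. A primitive vector of square $2n>0$ can be written as $e+nf$, for a standard basis $e,f$ of a hyperbolic plane $U\subset\Lambda$ [HK3, Ch. 14]. Then
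$$s_{e+nf}=(-\mathrm{id}_U\oplus\mathrm{id}_{U^\perp})\circ s_{e-nf}.$$

Mark $S$ and $S'$ and factor $\varphi$ accordingly. By (T), the intermediate periods belong to projective K3 surfaces. So it suffices to treat
$$s_b:H^2(S,\mathbb Q)\to H^2(S',\mathbb Q),\qquad b\text{ primitive},\quad b^2=-2n\le-4,$$
where $S,S'$ are marked projective K3 surfaces with periods $\omega$ and $s_b\omega$. Whether this isometry lifts depends only on $b$ and $\omega$, because integral Hodge isometries lift.

## 3. Invertible bundles give isomorphisms of motives

Every holomorphic $\mathbb P^{n-1}$-bundle is $\mathbb P(E)$ for a *twisted bundle* $E$. This is given by transition matrices $g_{ij}\in SL_n$ with $g_{ij}g_{jk}g_{ki}\in\mu_n$. For the projectivization of an ordinary bundle $V$, take $E=V\otimes(\det V)^{-1/n}$.

The bundles $E^{\otimes n}$ and $\mathcal End\,E$ are ordinary. Put
$$\operatorname{ch}(E)=\operatorname{ch}(E^{\otimes n})^{1/n},\qquad Z(E)=\frac1{2n}\,c_2(\mathcal End\,E),$$
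where the formal root has constant term $n$. These are cohomology classes, and Chow classes when the base is projective.

If a tensor product of twisted bundles is ordinary, its Chern character is the product of theirs, as one sees by taking $n$-th powers. Since $c_1(E^{\otimes n})=0$, applying this to $E\otimes E^\vee$ gives
$$\operatorname{ch}(E)=n-Z(E)+\cdots,\qquad \operatorname{ch}(E^\vee)=n-Z(E)+\cdots,\tag{2}$$
where the omitted terms have codimension at least 3.

Now let $E$ be a twisted bundle on a product $S\times S'$ of K3 surfaces. By Künneth, we can take its twisting cocycle to be $\alpha\boxtimes\alpha'$. On $S\times S'\times S$ put
$$W=p_{12}^*E^\vee\otimes p_{32}^*E .$$
The twist $\alpha'$ cancels, so $Rp_{13*}W$ is defined. Restriction to the diagonal, the trace, and $H^2(S',\mathcal O)\simeq\mathbb C$ give a map
$$\tau:Rp_{13*}W\longrightarrow\mathcal O_\Delta[-2].$$
It is surjective on $\mathcal H^2$, by base change in top degree. We call $E$ *invertible* if $\tau$ and its analogue with $S,S'$ exchanged are isomorphisms.

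**Proposition 1.** *If $S,S'$ are projective and $E$ is invertible, then $Z(E)_*:H^2(S,\mathbb Q)\to H^2(S',\mathbb Q)$ lifts.*

*Proof.* Write $Z=Z(E)$, choose points $o\in S$ and $o'\in S'$, and put $F=E|_{S\times o'}$. The bundle $W\otimes p_{13}^*(F\boxtimes F^\vee)$ is ordinary, and its direct image is $\Delta_*(F\otimes F^\vee)[-2]$. Apply Grothendieck–Riemann–Roch and cancel the unit $\operatorname{ch}(F)\times\operatorname{ch}(F^\vee)$:
$$p_{13*}\big(p_{12}^*\operatorname{ch}(E^\vee)\cdot p_{32}^*\operatorname{ch}(E)\cdot p_2^*\operatorname{td}(S')\big)=\Delta_*\operatorname{td}(S)^{-1}.\tag{3}$$

Call a correspondence between surfaces $X,Y$ *degenerate* if it equals $a\times Y+X\times a'$ for zero-cycles $a,a'$. Degenerate correspondences form an ideal under composition.

Take the codimension 2 part of (3), which comes from the codimension 4 part of the product. A term involving the constant term of either Chern character pushes forward to a degenerate class. By (2), the only other term is $p_{12}^*Z\cdot p_{32}^*Z$. Hence ${}^tZ\circ Z-\Delta_S$ is degenerate. By symmetry, so is $Z\circ{}^tZ-\Delta_{S'}$.

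Let $\pi=\Delta_S-o\times S-S\times o$, and define $\pi'$ likewise. These are symmetric idempotents acting as the identity on $H^2$, and $\pi\circ N\circ\pi=0$ for degenerate $N$. Thus $\gamma=\pi'\circ Z\circ\pi$ satisfies
$${}^t\gamma\circ\gamma=\pi,\qquad\gamma\circ{}^t\gamma=\pi'.$$
Therefore $\Gamma=\gamma+o\times S'+S\times o'$ satisfies (1), and it acts as $Z$ on $H^2$. ∎

## 4. The explicit bundle

Write $\mathcal End_0$ for trace-free endomorphisms.

**Proposition 2.** *Let $S_0$ be a projective K3 surface and $L$ a line bundle with $H^0(L)=H^0(L^{-1})=0$. Put $b=c_1(L)$ and $b^2=-2n$. There is an invertible twisted bundle $E$ of rank $n$ on $S_0\times S_0$ with*
$$Z(E)_*=s_b,\qquad h^1(\mathcal End_0E)=0,\qquad h^2(\mathcal End_0E)=20 .$$

*Proof.* Let $V$ be the kernel of the autoequivalence
$$\Phi=\Theta^{-1}\circ(L\otimes-)\circ\Theta\,[-1].$$

*Local freeness.* Since $\Theta(\mathcal O_x)=I_x$, the derived fibre of $\Phi(\mathcal O_y)$ at $x$ has $i$-th cohomology
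$$\operatorname{Ext}^{i+2}(\mathcal O_x,\Phi(\mathcal O_y))=\operatorname{Ext}^{i+1}(I_x,L\otimes I_y).$$
We have $\operatorname{Hom}(I_x,L\otimes I_y)\subset H^0(L)=0$. The group $\operatorname{Ext}^2(I_x,L\otimes I_y)$ is dual to a subspace of $H^0(L^{-1})=0$. Finally, $\chi(I_x,L\otimes I_y)=\chi(L)-2=-n$. So $V$ is a vector bundle of rank $n$.

*Action on cohomology.* The triangle $\Theta(F)\to R\Gamma(F)\otimes\mathcal O\to F$ shows that $\Theta$ acts on Mukai vectors by $(r,c,s)\mapsto(s,-c,r)$. Tensoring with $L$ multiplies by $(1,b,-n)$. Hence $\Phi$ acts by
$$(0,0,1)\mapsto(n,b,-1),\qquad (0,c,0)\mapsto((b.c),-c,0).$$
It follows that $\det V=L\boxtimes L$ and that $\operatorname{ch}_2(V)$ acts as $-\mathrm{id}$ on $H^2$.

Put $E=V\otimes(L^{-1/n}\boxtimes L^{-1/n})$. Then $Z(E)=c_1(V)^2/2n-\operatorname{ch}_2(V)$ acts by
$$c\mapsto \frac{(b.c)}n\,b+c=s_b(c).$$

*Invertibility.* The inverse of $\Phi$ is its adjoint, which has kernel $V^\vee[2]$. Both convolutions of $V$ and $V^\vee[2]$ therefore send each $\mathcal O_x$ to itself, so they are line bundles on the diagonal. Replacing $V$ by $E$ does not change this. Each map $\tau[2]$ is thus a surjection of line bundles on the diagonal, hence an isomorphism.

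*Cohomology.* Let $q$ be the projection to the source factor, and write $V_y=\Phi(\mathcal O_y)$. The groups $\operatorname{Ext}^i(V_y,V_y)=\operatorname{Ext}^i(\mathcal O_y,\mathcal O_y)$ have dimensions $1,2,1$. So $Rq_*\mathcal End_0V$ is a rank two bundle in degree 1.

The Kodaira–Spencer map $T_{S_0}\to R^1q_*\mathcal End_0V$ is an isomorphism, because at $y$ it is the map on $\operatorname{Ext}^1$ induced by $\Phi$. Therefore
$$H^i(\mathcal End_0E)=H^{i-1}(S_0,T_{S_0}),$$
which has dimension $0$ for $i=1$ and $20$ for $i=2$. ∎

## 5. The dimension count

Mark $S_0$ and let $\omega_0$ be its period. Note that $s_b\omega_0=\omega_0$.

**Proposition 3.** *For $\omega\in D$ near $\omega_0$, let $S,S'$ be the small deformations of $S_0$ with periods $\omega$ and $s_b\omega$. Then $E$ deforms to an invertible twisted bundle on $S\times S'$ whose class $Z$ acts as $s_b$.*

*Proof.* Put $X=S_0\times S_0$ and let $f:P=\mathbb P(E)\to X$ be the projection. By Künneth, $H^1(T_X)=H^1(T_{S_0})^{\oplus2}$ and $H^2(T_X)=0$. Thus $\operatorname{Def}(X)$ is the germ of $D\times D$ at $(\omega_0,\omega_0)$, carrying the product family.

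We have $Rf_*T_{P/X}=\mathcal End_0E$. By Proposition 2, the sequence $0\to T_{P/X}\to T_P\to f^*T_X\to0$ gives
$$0\to H^1(T_P)\to \underbrace{H^1(T_X)}_{\dim 40}\to \underbrace{H^2(\mathcal End_0E)}_{\dim 20}\to H^2(T_P)\to0 .$$
By (K), the space $\operatorname{Def}(P)$ has dimension at least $40-20=20$. Its map to $\operatorname{Def}(X)$ has injective differential, so it is an embedding.

Let $K\subset D\times D$ be the reduced image. Over $K$, the map $f$ extends to a $\mathbb P^{n-1}$-bundle on the product family, since projective space is rigid. The class $Z$ of this bundle is locally constant in cohomology, so it acts as $s_b$ on every fibre. It is a multiple of a Chern class of a holomorphic bundle, so it has type $(2,2)$. Hence
$$K\subset\{(\omega,s_b\omega):\omega\in D\}.$$
The right side is smooth of dimension 20, so the two germs are equal.

It remains to check invertibility. The maps $\tau$ are defined for the whole family over $K$ and commute with derived restriction to fibres. Their cones have coherent cohomology and vanish on the central fibre. By Nakayama's lemma and properness, they vanish on all nearby fibres. ∎

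## 6. Proof of Theorem A

We need the standard specialization argument.

**Lemma 4.** *Let $S_t,S_t'\subset\mathbb P^N$ be holomorphic families of K3 surfaces over a ball $B$, and let $\varphi_t$ be a locally constant family of Hodge isometries. If $\varphi_t$ lifts for $t$ in a non-empty open set, then it lifts for all $t\in B$.*

*Proof.* The families come from a map $B\to H$, where $H$ is a product of two Hilbert schemes of smooth surfaces. Relative Hilbert schemes provide countably many smooth varieties, proper over $H$, carrying families of rational 2-cycles $\Gamma$ on the product surfaces, such that every cycle occurs.

By (V), the equations (1) define countably many closed subvarieties $Y$ of these parameter spaces. On each connected component of $Y\times_HB$, the equality $\Gamma_*=\varphi_t$ holds everywhere or nowhere. By the proper mapping theorem, the set of $t$ for which $\varphi_t$ lifts is therefore a countable union of closed analytic subsets of $B$. By Baire's theorem one of them has an interior point, and so equals $B$. ∎

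Fix $b$ as in §2, and a marked projective K3 surface with period $\omega_1$.

**A connected parameter space.** Call $\xi\in\Lambda$ *short* if $-2n^2\le\xi^2<0$. The hyperplanes orthogonal to short algebraic classes are locally finite in the ample cone. Choose an integral ample class $h$ on none of them.

Let $D_h$ be the component of $D\cap h^\perp$ containing $\omega_1$. Remove from it the locally finite union of the divisors $\xi^\perp$, for short $\xi\perp h$. What remains is a connected dense open set $\Omega\subset D_h$ containing $\omega_1$.

If $\delta$ is a $(-2)$-class, then $\delta$ and $ns_b\delta$ are short. So for $\omega\in\Omega$, (T) gives marked surfaces $S_\omega$ and $S'_\omega$ with periods $\omega$ and $s_b\omega$, on which $h$ and $s_bh$ respectively are ample. Locally on $\Omega$ they form projective families.

**A starting point.** The span of $h$ and $b$ has signature $(1,1)$. So there is $\omega_0\in D_h$ whose rational Néron–Severi group is exactly this span: take a very general period orthogonal to it, conjugated if necessary. The class
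$$a=h+\frac{(h.b)}{2n}\,b$$
satisfies $(a.b)=0$ and $a^2=(a.h)>0$. The integral algebraic classes orthogonal to $a$ form $\mathbb Zb$, which contains no $(-2)$-class. So there is a marked surface $S_0$ with period $\omega_0$ on which $a$ is ample.

The line bundle $L$ with $c_1(L)=b$ is non-trivial and has degree zero with respect to $a$. Hence $H^0(L)=H^0(L^{-1})=0$.

**Conclusion.** Since $\Omega$ is dense in $D_h$, Propositions 1–3 show that $s_b$ lifts on a non-empty open subset of $\Omega$ near $\omega_0$. By Lemma 4, the interior of the set where it lifts is also closed in $\Omega$. So it lifts on all of $\Omega$, and in particular at $\omega_1$. By §2, this proves Theorem A. ∎

## 7. Proof of Theorem B

We replace specialization of cycles by properness of moduli spaces. Two more general results are needed.

**(M) Construction of moduli** [Si, Theorem 4.7; Li, §2.3]. Let $\mathcal S\to H$ be a smooth polarized projective family over a quasi-projective variety, and let $\alpha\in H^2(\mathcal S,\mu_n)$. By Gabber's theorem [CS, §4.2], there is a locally free $\alpha$-twisted sheaf $G$ of positive rank. The Gieseker semistable $\alpha$-twisted sheaves (relative to $G$) with fixed numerical invariants have a coarse moduli space, possibly empty, which is proper over $H$. Universal sheaves exist étale locally on the stable locus. Slope stability implies Gieseker stability, and Gieseker semistability implies slope semistability.

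**(C) Equivalence criterion** (Bondal–Orlov and Bridgeland; twisted form in [Că, Theorem 3.2.1]). A twisted bundle $E$ on a product $S\times M$ of projective K3 surfaces gives a derived equivalence if all $E_y=E|_{S\times y}$ are simple and $\operatorname{Ext}^*(E_y,E_{y'})=0$ for $y\ne y'$.

Keep the notation of §6. Let $\alpha\in H^2(S_\omega,\mu_n)$ be the parallel transport of the twist of $L^{-1/n}$. Up to sign it is $b\bmod n$, so it has order $n$.

For an $\alpha$-twisted sheaf $F$, put
$$v(F)=\operatorname{ch}(F\otimes G^\vee)\operatorname{ch}(G^\vee)^{-1}\sqrt{\operatorname{td}}=(r,c,s),$$
with $\operatorname{ch}(G^\vee)$ defined by an $n$-th root as in §3. Then $nc=c_1((\det F)^{\otimes n})$ is an integral algebraic class. Riemann–Roch and Serre duality give
$$c^2-2rs=\operatorname{ext}^1(F,F)-2\hom(F,F).\tag{4}$$
Let $M_\omega$ be the moduli space on $(S_\omega,h)$ for $v=(n,0,0)$. We use (M) locally on $\Omega$, by pulling back from an étale neighbourhood in the Hilbert scheme over which $\alpha$ extends.

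**Step 1. Every slope semistable torsion-free $F$ with $v(F)=(n,0,0)$ is slope stable and locally free.**

Filter $F$ with slope stable torsion-free factors of slope zero. Some factor $F_1$ has Mukai vector $(r,c,s)$ with $s\ge0$. By (4), $c^2\ge-2$. The class $nc$ is orthogonal to $h$, so it is not short. By the Hodge index theorem, $c=0$.

Thus $(\det F_1)^{\otimes n}$ is trivial, and the transition functions of $\det F_1$ can be chosen in $\mu_n$. This means that $\alpha^r$ is trivial. Hence $r=n$ and $F$ is slope stable.

Its double dual is then also slope stable, with Mukai vector $(n,0,\ell)$, where $\ell$ is the length of $F^{\vee\vee}/F$. By (4), $-2n\ell\ge-2$. Since $n\ge2$, we get $\ell=0$.

**Step 2. Locally on $\Omega$, the $M_\omega$ form a smooth proper family of surfaces.**

Properness is (M). By Step 1, the points are simple bundles with trivial determinant. The obstructions to deforming them along with the surface lie in $H^2(\mathcal End_0F)=H^0(\mathcal End_0F)^*=0$. The relative dimension is 2, by (4).

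Call $\omega$ *good* if some component of $M_\omega$ is a K3 surface with a marking for which the universal twisted bundle satisfies $Z(E)_*=s_b$. By Ehresmann's theorem, the set of good points is open and closed in $\Omega$.

**Step 3. There is a good point.**

Take $\omega\in\Omega$ near $\omega_0$ with Picard number one, and take $E$ on $S\times S'$ from Proposition 3. Since $(a.h)>0$, the class $h$ is ample on $S$, so $S=S_\omega$.

By invertibility, the bundles $E_y$, for $y\in S'$, are simple and pairwise non-isomorphic, with $\operatorname{ext}^1(E_y,E_y)=2$. By (2) and (4), $v(E_y)=(n,0,0)$.

They are slope semistable, by the following argument of Mukai [Mu]. Otherwise let $A\subset E_y$ be the maximal destabilizing subsheaf, with quotient $Q$. Then $\operatorname{Hom}(A,Q)=0$, and dually $\operatorname{Ext}^2(Q,A)=0$. The spectral sequence of the filtration therefore exhibits $\operatorname{Ext}^1(A,A)\oplus\operatorname{Ext}^1(Q,Q)$ as a subquotient of $\operatorname{Ext}^1(E_y,E_y)=\mathbb C^2$.

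Write $v(A)=(r,c,s)$, so that $v(Q)=(n-r,-c,-s)$. Then (4) gives
$$c^2\le2rs,\qquad c^2\le-2(n-r)s,$$
whence $c^2\le0$. This contradicts $(c.h)>0$ in Picard number one.

By Step 1, the map $y\mapsto E_y$ is an injective morphism from $S'$ to the smooth surface $M_\omega$. It is therefore an isomorphism onto a component, and $\omega$ is good.

**Step 4. Conclusion.**

Since $\Omega$ is connected, $\omega_1$ is good. Let $M$ be the resulting K3 component and $E$ its universal twisted bundle. Non-isomorphic slope stable bundles with Mukai vector $(n,0,0)$ have $\operatorname{Hom}=\operatorname{Ext}^2=0$ and $\chi=0$, so all Ext groups between them vanish. By (C), $E$ gives an equivalence. It follows that $M=M_{\omega_1}$, since a bundle in another component would be orthogonal to every $E_y$.

By (2), the class $\operatorname{ch}(E)\sqrt{\operatorname{td}}$ induces $-s_b:H^2(S_{\omega_1},\mathbb Q)\to H^2(M,\mathbb Q)$. This is the meaning of "induced" in [H]. In particular, $M$ has period $s_b\omega_1$.

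By §2, only integral Hodge isometries remain. By (T), these are compositions, up to sign, of isomorphisms and reflections in smooth rational curves $C$. The former are induced by the structure sheaves of their graphs. The latter are induced by the spherical twists $T_{\mathcal O_C(-1)}$ [HFM, §8.1], whose kernels are universal families of the complexes $T_{\mathcal O_C(-1)}(\mathcal O_x)$. This proves Theorem B. ∎
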